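\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{\mathbb{Z}}

\begin{document}

\title{{\bf Nowhere-zero 6-flows from $\Z_4$-flows in signed graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Han, Li, Lu, and Luo conjectured that a flow-admissible signed graph with a nowhere-zero $\Z_k$-flow has a nowhere-zero $(k+2)$-flow. We prove the case $k=4$, where the bound is best possible. This completes the proof of their conjecture for bridgeless signed graphs.
\end{abstract}

\section{Introduction}

By a theorem of Tutte \cite{Tutte54}, a graph with a nowhere-zero $\Z_k$-flow has a nowhere-zero $k$-flow. This is false for signed graphs, even for those that are \emph{flow-admissible}, meaning that they have some nowhere-zero integer flow. Han, Li, Lu, and Luo proposed that the loss is never more than two.

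\begin{conjecture}[Han, Li, Lu, and Luo; see {\cite[Conjecture 4]{EH}}]\label{con}
Let $k\ge 2$. Every flow-admissible signed graph with a nowhere-zero $\Z_k$-flow has a nowhere-zero $(k+2)$-flow.
\end{conjecture}

The known cases were obtained as follows. In 2017, M\'a\v{c}ajov\'a and \v{S}koviera proved the case $k=2$ \cite{MS}. In 2021, DeVos, Li, Lu, Luo, Zhang, and Zhang proved the case $k=3$ \cite{DLLZZ}. Han, Li, Lu, and Luo proved the case $k=5$ for bridgeless signed graphs (see \cite{EH}). In 2026, the 9-flow theorem of Han, Li, Luo, and Zhou \cite{HLLZ} gave all $k\ge 7$, and the 8-flow theorem of Echeverr\'ia and Henderschedt \cite{EH} gave $k=6$. For $k=4$ the best general bound has been 8. The bound 6 was obtained by Wen, Sun, and Zhang \cite{WSZ} in the special case where some connected spanning Eulerian subgraph has an even number of negative edges. Here we settle the case $k=4$.

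\begin{theorem}\label{main}
Every flow-admissible signed graph with a nowhere-zero $\Z_4$-flow has a nowhere-zero 6-flow.
\end{theorem}

In particular, these signed graphs satisfy Bouchet's 6-flow conjecture \cite{Bouchet}. Combining Theorem \ref{main} with the results above gives the following. The case of $k=5$ for signed graphs with bridges remains open.

\begin{corollary}
Conjecture \ref{con} holds for all signed graphs when $k\neq 5$, and for all $k$ when the signed graph is bridgeless.
\end{corollary}

An example of Schubert and Steffen \cite{SS} shows that 6 cannot be lowered. Take a cycle of $2t$ positive edges, where $t\ge3$ is odd, and add a negative edge in parallel with every second edge. This signed graph is flow-admissible and has a nowhere-zero $\Z_4$-flow. In a nowhere-zero integer flow, the $t$ undoubled edges have values of the same parity, and consecutive ones differ in absolute value. As $t$ is odd, one of these absolute values is at least 5.

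Our starting point is an idea of Nurse \cite{Nurse}: a modular flow that satisfies one parity condition can be turned into an integer flow by a perfect matching, and only small edge-cuts can obstruct that matching. We use this idea modulo 4 and modulo 2. If a $\Z_4$-flow has the right parity, then allowing the value 5 removes every obstruction. Most of the work concerns the wrong parity, where the matching leaves an excess of 4 at one vertex. We remove the excess either by using different moduli on the two sides of a 2-edge-cut, or by adding flow along a closed trail. When the required trail does not exist, the obstruction to the matching divides part of the graph into balanced pieces, and we rebuild the flow inside them.

Section \ref{S2} contains definitions, the lifting lemma, and a reduction to a class of cubic signed graphs. In Section \ref{S3} we treat that class and prove Theorem \ref{main}.

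\section{Basics}\label{S2}

\subsubsection*{Signed graphs}

Graphs are finite and may have loops and parallel edges. For a set $X$ of vertices, $\delta(X)$ is the set of edges with exactly one end in $X$. A graph with one vertex counts as $k$-edge-connected for every $k$.

In a \emph{signed graph} every edge is positive or negative, and consists of two half-edges. An \emph{orientation} directs each half-edge $h$ away from its vertex ($\tau(h)=1$) or toward it ($\tau(h)=-1$), so that $\tau$ agrees on the two halves of an edge exactly when that edge is negative. Write $e_h$ and $v_h$ for the edge and the vertex of $h$. For functions $f$ on the edges and $p$ on the vertices, let
\[
\partial f(v)=\sum_{h:\,v_h=v}\tau(h)f(e_h),\qquad \nabla p(e)=\sum_{h:\,e_h=e}\tau(h)p(v_h).
\]
We call $\partial f$ the \emph{boundary} of $f$. Note that
\begin{equation}\label{adj}
\sum_v p(v)\,\partial f(v)=\sum_e f(e)\,\nabla p(e).
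\end{equation}
In particular, $\sum_v\partial f(v)$ is a sum of terms $\pm2f(e)$, one for each negative edge $e$. The function $f$ is a \emph{flow} if $\partial f=0$, and \emph{nowhere-zero} if it omits the value 0. A \emph{$k$-flow} is an integer flow with $|f|<k$.

To \emph{switch} at a vertex is to reverse all its half-edges, changing signs accordingly. Neither switching nor reversing edges affects the existence of the flows we consider. Contracting a positive edge takes flows to flows. A signed graph is \emph{balanced} if there is a function $p$ with values $\pm1$ and $\nabla p=0$, which we call a \emph{balancing function}. Equivalently, it can be switched to have no negative edges, or it has no cycle with an odd number of negative edges. In a connected balanced graph the balancing function is unique up to sign.

A signed graph or a trail is \emph{odd} or \emph{even} according to the parity of its number of negative edges. A graph is \emph{Eulerian} if it is connected and all degrees are even. Switching preserves the parity of an Eulerian signed graph. For any integer $t$, we can \emph{send $t$ along a trail}, by giving its edges values $\pm t$ that cancel wherever two consecutive edges meet. The contributions to the boundary at the two ends are equal if the trail is odd, and opposite if it is even.

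We use two known theorems on flows. The second is a rooted form of Seymour's 6-flow theorem \cite{Seymour}.

\begin{theorem}[\cite{MS}]\label{euler}
Every flow-admissible Eulerian signed graph has a nowhere-zero 4-flow.
\end{theorem}

\begin{theorem}[\cite{DN}]\label{rooted}
Let $r$ be a vertex of a 2-edge-connected (unsigned) graph. Then there is a nowhere-zero $\Z_2\times\Z_3$-flow $(\psi_2,\psi_3)$ with $\psi_2=0$ on every edge incident to $r$.
\end{theorem}

\subsubsection*{Lifting modular flows}

Let $G$ be an oriented signed graph, let $m$ be a positive even integer, and let $\phi:E(G)\to\Z$ and $b:V(G)\to\Z$ satisfy
\begin{equation}\label{par}
\partial\phi\equiv b \pmod m,\qquad \sum_v\bigl(\partial\phi(v)-b(v)\bigr)\equiv0\pmod{2m}.
\end{equation}
These conditions depend only on $\phi$ modulo $m$. Suppose each edge $e$ has a \emph{bound} $k(e)$. An integer $x$ is \emph{permitted} on $e$ if $x\equiv\phi(e)\pmod m$ and $|x|\le k(e)$. We assume that each edge has both a positive and a negative permitted value. A \emph{lift} is a function $f$ with permitted values and $\partial f=b$.

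Given $p:V(G)\to\{0,\pm1\}$, let $g(e)$ be the largest value permitted on $e$ if $\nabla p(e)\ge0$, and the smallest otherwise. A \emph{zone} is the vertex set of a component of $G[p^{-1}(0)]$. A zone $X$ is \emph{bad} if $\sum_{v\in X}(\partial g(v)-b(v))\equiv m\pmod{2m}$, and its \emph{weight} is
\[
w(X)=\sum_{e\in\delta(X)}|g(e)|+\sum_{v\in X}|b(v)|.
\]
By (\ref{par}), every weight is even and $V(G)$ is never a bad zone. Let $q$ be the number of bad zones, and let $F$ be the set of edges with $\nabla p=\pm2$.

The next lemma is a general form of the matching step in \cite{Nurse}. It amounts to Tutte's factor theorem, which is also used to lift $\Z_6$-flows in \cite{EH}.

\begin{lemma}\label{lift}
If there is no lift, then some $p:V(G)\to\{0,\pm1\}$ satisfies
\begin{equation}\label{bar}
\sum_{\text{zones }X}w(X)+2|F|\le m(q-2)+\sum_v|b(v)|.
\end{equation}
\end{lemma}

\begin{proof}
Define $\eta(p)=\sum_e g(e)\nabla p(e)-\sum_v p(v)b(v)-mq$. By (\ref{adj}) and (\ref{par}), modulo $2m$ we have
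\[
\eta(p)+mq=\sum_v p(v)\bigl(\partial g(v)-b(v)\bigr)\equiv\sum_{p(v)\neq0}\bigl(\partial g(v)-b(v)\bigr)\equiv mq,
\]
so $\eta(p)$ is a multiple of $2m$. Since $g(e)\nabla p(e)=|g(e)|\,|\nabla p(e)|$ and $g(e)\ne 0$, inequality (\ref{bar}) follows from $\eta(p)\le-2m$. Thus it suffices to find $p$ with $\eta(p)<0$.

First suppose that all edges are negative. We may assume that all half-edges are directed away from their vertices. Let $l(e)$ and $u(e)$ be the smallest and largest permitted values. Form a multigraph $H$ with $(u(e)-l(e))/m$ copies of each edge $e$, and put $a=(\partial u-b)/m$. A spanning subgraph of $H$ with degrees $a$, using $y(e)$ copies of $e$, would give the lift $u-my$. So by Tutte's factor theorem \cite{Tutte52}, there are disjoint vertex sets $S,T$ such that
\[
a(S)-a(T)+\sum_{v\in T}d_{H-S}(v)
\]
is less than the number of components $X$ of $H-S-T$ with $a(X)+e_H(X,T)$ odd. Let $p$ be 1 on $S$, $-1$ on $T$, and 0 elsewhere. These components are exactly the bad zones, and $m$ times the displayed quantity is $\sum_e g(e)\nabla p(e)-\sum_v p(v)b(v)$. Hence $\eta(p)<0$.

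In general, subdivide each positive edge into two positive edges with the same permitted values, and set $b=0$ at the new vertices. Switching at the new vertices makes all edges negative, so the subdivided graph has a function $p$ with $\eta(p)<0$. Now undo the subdivisions one at a time. Suppose $z$ subdivides $e=xy$. If $p(z)$ lies weakly between $p(x)$ and $p(y)$, then $\eta$ does not change. Otherwise the first sum in $\eta$ drops by at least $u(e)-l(e)\ge m$, and $q$ drops by at most 2. Then $\eta$ grows by at most $m$, and being a multiple of $2m$, it does not grow at all.
\end{proof}

\subsubsection*{Reducing to framed graphs}

A \emph{framed graph} is a connected cubic signed graph with a chosen 2-factor whose edges are positive and whose cycles have even length. These cycles are the \emph{rings}, and the remaining edges are the \emph{links}. The \emph{quotient} is obtained by contracting each ring to a vertex. It is Eulerian, so a framed graph is 2-edge-connected. Switching at a vertex of the quotient means switching at every vertex of its ring.

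\begin{lemma}\label{reduce}
If Theorem \ref{main} is false, then some odd framed graph with a flow-admissible quotient has no nowhere-zero 6-flow.
\end{lemma}

\begin{proof}
Let $G$ be a connected counterexample, and let $\phi:E(G)\to\{\pm1,2\}$ represent a nowhere-zero $\Z_4$-flow. Let $C$ be the spanning subgraph formed by the edges with $\phi=\pm1$. All degrees in $C$ are even, so $\phi=2$ on every bridge of $G$. We use Lemma \ref{lift} with $m=4$ and all bounds 5. The sets of permitted values are $\{-3,1,5\}$, $\{-5,-1,3\}$, and $\{-2,2\}$, so always $|g|\ge2$.

First, suppose $G$ has a bridge. Let $B$ be a component of the graph obtained by deleting all bridges. Form $B^+$ from $B$ and its incident bridges by moving their outer ends to one new vertex $z$. Let $b=0$ on $B$, and choose $b(z)\in\{0,\pm2,4\}$ so that (\ref{par}) holds in $B^+$. Every bad zone has weight at least 2. So if there is no lift, then (\ref{bar}) gives two bad zones $X$ of weight 2. Each has $|\delta(X)|=1$, and $b=0$ on $X$. But $B^+$ has a bridge only when $z$ has degree one, and then $b(z)=\pm2$, so only $V(B)$ could be such a zone. Thus every $B^+$ has a lift, and it takes values $\pm2$ on the bridges of $G$. The bridges join the graphs $B$ in a tree, so after negating some lifts they combine into a nowhere-zero 6-flow of $G$, a contradiction.

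Hence $G$ is 2-edge-connected. If $\sum_v\partial\phi(v)\equiv0\pmod 8$, then take $b=0$. Every bad zone has weight at least 4, so (\ref{bar}) is impossible, and a lift is a nowhere-zero 6-flow. Thus $\sum_v\partial\phi(v)\equiv4\pmod8$. If $C$ had a cycle with an odd number of negative edges, then negating $\phi$ on this cycle would give another nowhere-zero $\Z_4$-flow, with sum divisible by 8. So $C$ is balanced, and we switch to make its edges positive. Now every negative edge contributes $\pm4$ to the sum, and so $G$ is odd.

Let $K$ be a component of $C$. Summing $\partial\phi$ over $K$ shows that $K$ meets an even number of half-edges of $E(G)\setminus E(C)$. List these in the order in which an Euler tour of $K$ first reaches their vertices, and replace $K$ by a ring with one vertex for each, in that order. Doing this for every $K$ gives an odd framed graph $G'$ whose quotient $G/C$ is flow-admissible. We recover $G$ from $G'$ by subdividing and contracting ring edges and identifying vertices. These operations preserve nowhere-zero 6-flows, so $G'$ has none.
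\end{proof}

\section{Proof of main result}\label{S3}

Lemmas \ref{cut} and \ref{rich} give two ways of finding a 6-flow in an odd framed graph. Lemmas \ref{structure} and \ref{cell} deal with the structure that remains. We then combine them to prove Theorem \ref{main}.

Direct each ring cyclically, and colour its edges alternately red and blue. Let $c$ be the flow that is 1 on ring edges and 0 on links. A \emph{pole} is a vertex set $X$ such that $\delta(X)$ consists of two ring edges. These lie on a single ring, and we say $X$ is \emph{on} that ring. The part of that ring inside $X$ is a path, the \emph{arc} of $X$. The subgraph induced by $X$ is connected, and we call $X$ odd, even, or balanced when this subgraph is. As the links pair up the vertices of $X$, the arc has an even number of vertices. So the two edges of $\delta(X)$ have the same colour, the \emph{colour} of $X$.

Every balanced pole is even. Indeed, a balancing function is constant on the arc and on each ring inside the pole, so it equals $-1$ on a set of even size, and the negative links are the links leaving that set.

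A \emph{flow on the pole $X$} is an integer function on the edges with an end in $X$ whose boundary vanishes on $X$. It has \emph{type} $(x,y)$ if the edge entering $X$ has value $x$ and the edge leaving $X$ has value $y$. A flow on a pole or on a framed graph is \emph{good} if it is nowhere-zero, with absolute values at most 5 on ring edges and at most 3 on links.

\begin{lemma}\label{pole}
Let $X$ be an odd blue pole in a framed graph $G$. Then $X$ has flows $h$ of type $(2,0)$ and $h'$ of type $(0,2)$, with values in $\{0,\pm2\}$ on blue edges and in $\{\pm1\}$ elsewhere. Consequently, every odd pole has good flows of types $(1,3)$, $(-3,-1)$, and $(1,5)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lift} to $G[X]$ with $m=2$ and all bounds 2, where $\phi$ is 0 on blue edges and 1 elsewhere. For $h$, let $b=2$ at the first vertex of the arc. For $h'$, let $b=-2$ at the last vertex. In both cases $b=0$ elsewhere, and (\ref{par}) holds because $X$ is odd. Every zone has weight at least 2, so (\ref{bar}) is impossible and the lifts exist. The good flows are $3c-h$, $h'-3c$, and $c+2h'$. For a red pole, exchange the colours.
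\end{proof}

\begin{lemma}\label{cut}
Every odd framed graph $G$ with an unbalanced even pole has a good flow.
\end{lemma}

\begin{proof}
First, suppose some ring has disjoint odd poles $X_1$ and $X_2$ on it, with $X_1$ blue and $X_2$ red. Replace $X_2$ and $\delta(X_2)$ by one red ring edge $e$. In the resulting framed graph, the complement of $X_1$ is an odd blue pole. Take its flow $h$ of type $(2,0)$ from Lemma \ref{pole}, and give the value $h(e)=\pm1$ to both edges of $\delta(X_2)$. Use $2h-c$ on the part of the ring leading from $X_1$ to $X_2$, and $2h+c$ on the remaining edges outside $G[X_1]$ and $G[X_2]$. This prescribes type $(1,3)$ for $X_1$, and type $(1,3)$ or $(-3,-1)$ for $X_2$. Lemma \ref{pole} completes a good flow. So we may assume that
\begin{equation}\label{same}
\text{disjoint odd poles on the same ring have the same colour.}
\end{equation}

Let $U$ be a minimal unbalanced even pole, say blue. Its complement is an odd blue pole, so by (\ref{same}) no odd red pole contained in $U$ is on the same ring as $U$. We claim that each ring $K$ inside $U$ can be coloured so that no two disjoint odd red poles on $K$ are contained in $U$. A vertex belongs to a pole on $K$ exactly when a path avoiding $E(K)$ joins it to the arc. Hence poles on $K$ with disjoint arcs are disjoint. Also, some vertex $z$ of $K$ is joined to the complement of $U$ by such a path, and so the poles on $K$ contained in $U$ have their arcs in the path $K-z$. Suppose the odd ones include two disjoint red poles and two disjoint blue poles. Of their four arcs, the one that ends first is disjoint from the later arc of the other colour, contrary to (\ref{same}). So one of the two colourings of $K$ is as claimed, and we use it.

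\medskip

Next, apply Lemma \ref{lift} to $G[U]$ with $m=2$, where $\phi$ is 0 on blue edges and 1 elsewhere. The bounds are 2 on ring edges and 3 on links, and $b$ is 2 at both ends of the arc and 0 elsewhere. As $U$ is even, (\ref{par}) holds. A lift gives a flow $f$ on $U$ of type $(2,-2)$, and then $3c+f$ is a good flow of type $(5,1)$. Together with a good flow of type $(1,5)$ on the complement of $U$, this proves the lemma.

So suppose there is no lift. Every zone has weight at least 2, and the right side of (\ref{bar}) is $2q$. Hence $F=\emptyset$, and every zone is bad and has weight 2. A zone containing an end of the arc would have larger weight. Since $|g|$ is 1 on red edges, 2 on blue edges, and 3 on links, and $G$ is 2-edge-connected, every zone $X$ is a red pole properly contained in $U$. Let $x,y$ be the outer ends of the edges in $\delta(X)$, and let $n$ be the number of negative links in $G[X]$. Because $X$ is bad,
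\[
2\equiv\sum_{v\in X}\partial g(v)\equiv 2n-p(x)-p(y)\pmod4.
\]
So $X$ is odd exactly when $p(x)\neq p(y)$. As $F=\emptyset$, these are the only places where $p$ changes sign along a ring. Therefore each ring inside $U$ has an even number of odd zones on it, and by our choice of colours no zone is odd.

By the minimality of $U$, every zone $X$ is now balanced. Redefine $p$ on $X$ to be the balancing function that equals $p(x)=p(y)$ on the arc of $X$. The result is a balancing function of $G[U]$, a contradiction.
\end{proof}

Call a vertex $v$ of an Eulerian signed graph \emph{rich} if some function with values $\pm1$ on the edges has boundary 6 at $v$ and 0 elsewhere.

\begin{lemma}\label{rich}
If the quotient $Q$ of an odd framed graph $G$ has a rich vertex, then $G$ has a nowhere-zero 6-flow.
\end{lemma}

\begin{proof}
Let $K$ be a ring that is rich in $Q$, and let $v$ be a vertex of $K$. Apply Lemma \ref{lift} to $G$ with $m=4$ and all bounds 3, where $\phi$ is 1 on red edges, $-1$ on blue edges, and 2 on links. Let $b$ be 4 at $v$ and 0 elsewhere. Then (\ref{par}) holds because $G$ is odd. If there is no lift, then (\ref{bar}) gives two bad zones $X$ of weight 2. Each is a pole avoiding $v$. The edges of $\delta(X)$ contribute at most 2 in absolute value to $\sum_{x\in X}\partial g(x)$, and each negative link inside $X$ contributes $\pm4$. As the sum is 4 modulo 8, both poles are odd. The complement of one is then an unbalanced even pole, and Lemma \ref{cut} applies.

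So we may assume there is a lift $f$. Reverse links so that $f=2$ on all of them. In $Q$, the constant function 1 now has boundary 2 at $K$ and 0 elsewhere. If $h$ shows that $K$ is rich, then $(1-h)/2$ is a $\{0,1\}$-valued function on $E(Q)$ with boundary $-2$ at $K$ and 0 elsewhere. Choose such a function $d$ with minimal support.

At each vertex of $Q$, pair every outward half-edge in the support with an inward one. Two inward half-edges at $K$ are left over. Following the pairs from one to the other traces a trail, which is the whole support by minimality. If the trail arrived at a vertex twice on half-edges of the same direction, then we could discard the part in between. So it passes through each vertex at most twice. It does not pass through $K$ between its ends: we could discard the part after such a visit if it arrived on an inward half-edge, and the part before the visit otherwise.

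Thus $d$ brings at most two units into each ring. It therefore extends to the ring edges with boundary $-2$ at $v$ and 0 elsewhere, so that its values on any one ring differ by at most 2. Adding a constant on each ring, we make these values lie in $\{0,\pm1\}$. Now $f+2d$ is a flow. Its values are 2 or 4 on links, and are odd with absolute value at most 5 on ring edges.
\end{proof}

We now describe what happens when no vertex is rich.

\begin{lemma}\label{structure}
Let $R$ be a 4-edge-connected, odd Eulerian signed graph with no rich vertex, such that $R-e$ is unbalanced for every edge $e$. Then $V(R)$ has a partition into sets $S$ such that $|\delta(S)|=4$, the graph $R[S]$ is balanced and 2-edge-connected, and $R-S$ is unbalanced.
\end{lemma}

\begin{proof}
Call $S$ \emph{flat} if $|\delta(S)|=4$ and $R[S]$ is balanced. By 4-edge-connectivity, every set $S$ with $|\delta(S)|=4$ induces a 2-edge-connected graph. If $S$ is flat, then $R-S$ is unbalanced. Otherwise we could switch so that all negative edges lie in $\delta(S)$. Their number is odd, so after possibly switching $S$ there would be only one, contrary to the hypothesis.

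Given a vertex $v$, apply Lemma \ref{lift} with $m=2$, $\phi=1$, and all bounds 1, where $b$ is 6 at $v$ and 0 elsewhere. There is no lift, so (\ref{bar}) gives
\[
\sum_X\bigl(w(X)-2\bigr)+2|F|\le2.
\]
Every zone has weight at least 4, and a zone containing $v$ has weight at least 6. If there is no zone, then $|F|\le1$ and $R-F$ is balanced, which is excluded. So $F=\emptyset$ and there is exactly one zone, of weight 4. Its complement is a flat set containing $v$.

It remains to show that the union of two intersecting flat sets $S,T$ is flat, for then the maximal flat sets form the partition. Since $R-S$ is unbalanced, $S\cup T\ne V(R)$. We have
\[
8=|\delta(S\cap T)|+|\delta(S\cup T)|+2e(S\setminus T,T\setminus S).
\]
So both cuts on the right have size 4, and no edge joins $S\setminus T$ to $T\setminus S$. As $R[S\cap T]$ is connected, balancing functions of $R[S]$ and $R[T]$ can be chosen to agree on it. Together they balance $R[S\cup T]$.
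\end{proof}

A \emph{cell} of a framed graph $G$ is a balanced, 2-edge-connected subgraph $H$ of its quotient that meets exactly two or four half-edges of links not in $H$. We always switch so that the edges of a cell are positive. Let $\widetilde H$ be the subgraph of $G$ formed by the rings and links of $H$. It is 2-edge-connected, and its two or four vertices of degree two are the \emph{terminals}.

\begin{lemma}\label{cell}
Let $H$ be a cell, and let $b:V(\widetilde H)\to\Z$ have sum zero and be nonzero exactly at the terminals. Suppose $|b|\le5$ if there are two terminals, and $|b|\le3$ if there are four. Then some $f:E(\widetilde H)\to\{\pm1,\dots,\pm5\}$ has boundary $b$.
\end{lemma}

\begin{proof}
We first find a nowhere-zero function $\psi=(\psi_2,\psi_3)$ with values in $\Z_2\times\Z_3\cong\Z_6$ and $\partial\psi\equiv b\pmod 6$. Once $\psi_2$ is chosen, it is enough to define $\psi_3$ after contracting the support of $\psi_2$, since it can then be extended along a spanning forest of that support.

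Suppose all terminals have even values. Modulo 3, half of them have value 1 and half have value $-1$. Let $\psi_2$ be 1 on ring edges and 0 on links. By Menger's theorem, $H$ has edge-disjoint paths from the first kind of terminal to the second, using each terminal once. The other edges of $H$ decompose into cycles. Sending 1 along all these paths and cycles defines $\psi_3$.

Suppose all terminals have odd values. Let $D$ consist of the links and red edges of $\widetilde H$, and let $\psi_2$ be 1 exactly on $D$. Each component of $D$ has an even number of vertices, and each vertex meets one blue edge, so $\widetilde H/D$ is Eulerian. At most two of its vertices contain terminals. Send 1 along an Euler tour. If the required boundary is nonzero, then it is 1 at a vertex $x$ and $-1$ at a vertex $y$. In that case, negate the values on a part of the tour leading from $x$ to $y$. This defines $\psi_3$.

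Otherwise there are terminals $x,y$ with odd values and $z,z'$ with values $\pm2$. Let $W$ be the union of two edge-disjoint paths from $z$, one to $x$ and one to $y$. Contract $W$ to a vertex $r$, add an edge $e$ from $r$ to $z'$, and apply Theorem \ref{rooted}. Negating if necessary, we have $\psi_3(e)\equiv b(z')\pmod 3$. Delete $e$, set $\psi_2=1$ on $W$, and extend $\psi_3$ to $W$.

\medskip

Finally, allow on each edge the two integers in $[-5,5]$ congruent to $\psi$ modulo 6. By the integral max-flow min-cut theorem, we can choose among them to obtain boundary $b$ provided that, for every nonempty proper vertex set $X$, the largest possible net outflow from $X$ is at least $\sum_{v\in X}b(v)$. That outflow is positive and is congruent to this sum modulo 6. The sum is at most 6, so the condition holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem is false. By Lemma \ref{reduce}, there is an odd framed graph $G$ with a flow-admissible quotient $Q$ and no nowhere-zero 6-flow. Choose one with the fewest vertices. By Lemma \ref{rich}, $Q$ has no rich vertex.

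First, both sides of every 2-edge-cut of $Q$ are unbalanced. Otherwise a minimal balanced side induces a cell with two terminals. Contracting this cell and suppressing the resulting vertex gives the quotient of a smaller odd framed graph, and this quotient is flow-admissible. The smaller graph has a nowhere-zero 6-flow, which extends to $G$ by Lemma \ref{cell}.

Next, suppose $Q$ is 4-edge-connected. Since $Q$ is unbalanced, a balancing function of $Q-e$ would force every flow to vanish on $e$, by (\ref{adj}). So Lemma \ref{structure} applies to $Q$, and partitions its vertices into cells. Contracting them gives a flow-admissible Eulerian signed graph, which has a nowhere-zero 4-flow by Theorem \ref{euler}. Lemma \ref{cell} extends this to a nowhere-zero 6-flow of $G$, a contradiction.

\medskip

Thus we can choose a minimal set $Z\subseteq V(Q)$ with $|\delta(Z)|=2$. Form $R$ from $Q[Z]$ by adding an edge $e^*$ between the ends of $\delta(Z)$ in $Z$, with its sign chosen to make $R$ odd. By the choice of $Z$, the graph $R$ is 4-edge-connected. The edges of $Q$ outside $Q[Z]$ form a trail with the same ends and parity as $e^*$. So a rich vertex of $R$ would be rich in $Q$, and $R$ has none.

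We now select disjoint cells in $Q[Z]$, each with four terminals. If $R-e$ is balanced for some edge $e$, then $e\neq e^*$, and we select the single cell $R-e-e^*$. Otherwise take the partition of Lemma \ref{structure}, and select every $R[S]$ that does not contain $e^*$. In either case, the vertices of the selected cells together induce an unbalanced subgraph of $Q$. The other vertices induce a connected subgraph $O$, which is unbalanced because it contains $Q-Z$. Contract the selected cells to obtain $Q'$, and call the resulting vertices \emph{free}. They have degree four, and $Q'$ has a cycle $N$ on free vertices with an odd number of negative edges.

We claim that $Q'$ is the edge-disjoint union of an odd Eulerian subgraph $Q_1$ with only free vertices and an even Eulerian subgraph $Q_2$ containing $O$. Every component of $Q'-E(N)$ is Eulerian and meets $N$. If the component containing $O$ is even, take it as $Q_2$ and let the remaining edges form $Q_1$. If it is odd, then some other component is also odd. Take that one as $Q_1$ and let the remaining edges form $Q_2$.

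\medskip

Finally, let $u$ be a common vertex of $Q_1$ and $Q_2$, and add a negative loop at $u$ to $Q_2$. Make this the quotient of an odd framed graph $G'$, as follows. The vertices of $O$ keep their rings from $G$. Each free vertex receives a new ring, arranged so that the two ends of the added loop are adjacent. These two ends form an odd pole of $G'$. Its complement is an even pole, which is unbalanced because $O$ is. By Lemma \ref{cut}, $G'$ has a good flow.

Since $Q_1$ is odd, we can replace the flow on the added loop by sending the same amount along an Euler tour of $Q_1$ from $u$ to $u$. This gives a nowhere-zero 4-flow of $Q'$ that is already extended over the rings of $O$, with nonzero values of absolute value at most 5. Lemma \ref{cell} extends it over the selected cells. Hence $G$ has a nowhere-zero 6-flow, which is the final contradiction.
\end{proof}

\begin{thebibliography}{99}

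\bibitem{Bouchet} A.~Bouchet. Nowhere-zero integral flows on a bidirected graph. \emph{J. Combin. Theory Ser. B}, 34:279--292, 1983.

\bibitem{DLLZZ} M.~DeVos, J.~Li, Y.~Lu, R.~Luo, C.-Q. Zhang, and Z.~Zhang. Flows on flow-admissible signed graphs. \emph{J. Combin. Theory Ser. B}, 149:198--221, 2021.

\bibitem{DN} M.~DeVos and K.~Nurse. A short proof of Seymour's 6-flow theorem. arXiv preprint, 2023.

\bibitem{EH} H.~Echeverr\'ia and O.~Henderschedt. Every flow-admissible signed graph has a nowhere-zero 8-flow. arXiv:2612.06685, 2026.

\bibitem{HLLZ} M.~Han, J.~Li, R.~Luo, and X.~Zhou. Nowhere-zero 9-flows of signed graphs. arXiv:2611.27023, 2026.

\bibitem{MS} E.~M\'a\v{c}ajov\'a and M.~\v{S}koviera. Nowhere-zero flows on signed Eulerian graphs. \emph{SIAM J. Discrete Math.}, 31:1937--1952, 2017.

\bibitem{Nurse} K.~Nurse. Bouchet's conjecture for cyclically 5-edge-connected, cubic signed graphs. arXiv:2601.05692, 2026.

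\bibitem{SS} M.~Schubert and E.~Steffen. Nowhere-zero flows on signed regular graphs. \emph{European J. Combin.}, 48:34--47, 2015.

\bibitem{Seymour} P.~D. Seymour. Nowhere-zero 6-flows. \emph{J. Combin. Theory Ser. B}, 30:130--135, 1981.

\bibitem{Tutte52} W.~T. Tutte. The factors of graphs. \emph{Canad. J. Math.}, 4:314--328, 1952.

\bibitem{Tutte54} W.~T. Tutte. A contribution to the theory of chromatic polynomials. \emph{Canad. J. Math.}, 6:80--91, 1954.

\bibitem{WSZ} C.~Wen, Q.~Sun, and C.~Zhang. Nowhere-zero flows on signed supereulerian graphs. arXiv preprint, 2025.

\end{thebibliography}

\end{document}
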